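\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{proposition}{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{definition}{\textsc{Definition}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fam}{\mathbf{Fam}}
\newcommand{\FL}{\mathbf{FL}}
\newcommand{\LCC}{\mathbf{LCC}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\CWFFL}{\mathbf{CwF}^{\I_{\mathrm{ext}}\Sigma}_{\mathrm{dem}}}
\newcommand{\CWFLCC}{\mathbf{CwF}^{\I_{\mathrm{ext}}\Sigma\Pi}_{\mathrm{dem}}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\cext}{\!\cdot\!}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\p}{\mathrm{p}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\ev}{\mathrm{ev}}

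\title{A Short Proof of the Biequivalence\\ of Locally Cartesian Closed
Categories\\ and Martin-L\"of Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clairambault and Dybjer repaired a theorem of Seely by showing that the
B\'enabou--Hofmann construction is a biequivalence between locally cartesian
closed categories and democratic categories with families having $\Pi$,
$\Sigma$ and extensional identity types. Without $\Pi$ they obtained a
biequivalence with left exact categories. We give a short, self-contained proof
of both results. The rules of each type former describe an auxiliary category
with families, and every category with families maps strictly to the
B\'enabou--Hofmann one on the same base. This yields all the type formers with
their substitution laws at once. We also show that every pseudo morphism is left
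exact and that every 2-cell is determined by its underlying natural
transformation, after which no coherence law remains to be calculated.
\end{abstract}

\section{Introduction}

Seely \cite{Seely} claimed that locally cartesian closed categories (lcccs) are
equivalent to extensional Martin-L\"of type theories. His argument treats
pullback as if it were strictly functorial. Curien \cite{Curien} and Hofmann
\cite{Hofmann} repaired the interpretation of type theory, and Clairambault and
Dybjer \cite{CD11,CD14} recovered the whole statement as a biequivalence of
2-categories, with categories with families (cwfs) in the role of theories.
Their proof rests on long calculations with cwf combinators, for which the later
account \cite{CCD21} refers back to them. How much of this calculation does the
theorem need? We show that a few lines are enough. We keep the 2-categories and
the pseudofunctors of \cite{CD11}, and assume only elementary category theory.

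\paragraph{Type formers are cwfs.}
Hofmann turned an lccc $\C$ into a strict model by a method of B\'enabou
\cite{Benabou}. In \cite{Hofmann,CD11} the type formers of this model are built
one at a time. Each must be shown to give functorial families of pullbacks and
to commute with substitution. For $\Pi$ this uses the Beck--Chevalley condition,
and the laws for abstraction and application are not worked out there.

We avoid these verifications. Take the pairs $(A,B)$ as ``types'' over $\Gamma$,
and the terms of $B$ over $\Gamma\cext A$ as their ``terms''. This is a second
cwf on $\C$, whose context comprehension is the dependent product. Any cwf on
$\C$ has a strict map to the B\'enabou--Hofmann cwf which is bijective on terms.
For this cwf the map is $\Pi$ on types and $\lambda$ on terms, and its
strictness is their stability under substitution. The same lemma gives
$\Sigma$-types, identity types and democracy.

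\paragraph{Morphisms and 2-cells.}
To see that a morphism of cwfs preserves finite limits, \cite{CD11} follows the
inverse image type through all the structure isomorphisms. We only use that the
morphism preserves substitution squares, and that every pullback is isomorphic
to such a square. Preservation of identity types and democracy is then
automatic.

A 2-cell is a pair $(\phi,\psi)$. The erratum in \cite[Appendix B]{CCD17} adds
an axiom which expresses $\psi$ by $\phi$, in order to secure the
biequivalence. We show that for the cwfs in the theorem this axiom follows from
the original ones. So the theorem holds with or without it. Moreover the
forgetful 2-functor is bijective on 2-cells, which replaces the calculations
with composites of 2-cells in \cite{CD11}.

\paragraph{Earlier work.}
Several ingredients come from \cite{CD11} and are proved again here: the inverse
image type of Lemma~\ref{display}, which goes back to Seely; the formulas
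\eqref{forced}; the completion of functors and natural transformations to
1-cells and 2-cells; and the idea of checking coherence on the base. The map in
Lemma~\ref{strict} is their unit $\eta$, which we apply to other cwfs than they
do. It reflects the fact that Hofmann's construction is a right adjoint, as
studied by Curien, Garner and Hofmann \cite{CGH}.

The description of cwfs by representability is due to Awodey and to Fiore, and
our realizations are Awodey's pullback squares \cite{Awodey}. To obtain strict
type formers by classifying a generic instance is Voevodsky's method \cite{KL}.
Streicher \cite{Streicher} applied it to a generic representable map of
presheaves, and Nguyen and Uemura \cite{NU} use a classifier of representable
maps for an $\infty$-categorical analogue of the theorem.
Proposition~\ref{one} is a direct form of the comparison between pseudo
cwf-morphisms and maps of comprehension categories \cite{CE,ALN}. Ahrens,
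Lumsdaine and North \cite{ALN} also locate left exact categories among
comprehension categories, without type formers. Van der Weide \cite{Weide}
proves an analogue of the theorem for univalent comprehension categories. These
are not split, so the problem of strict substitution does not arise there.

\paragraph{Plan of the paper.}
Section 2 recalls cwfs and relates their type formers to universal properties.
Section 3 determines their 1-cells and 2-cells. Section 4 draws the consequences
for the forgetful 2-functors, Section 5 builds a model on a given category, and
Section 6 proves the biequivalences. The appendix concerns the wording of one
definition and is not used in the proof. Base categories are small and carry no
chosen limits. As in \cite{CD11}, we use choice freely.

\section{Categories with Families}

\subsection{Definition}\label{basic}

Let $\Fam$ be the category of indexed families of sets. A morphism
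$(X_i)_{i\in I}\to(Y_j)_{j\in J}$ is a function $f:I\to J$ with functions
$X_i\to Y_{f(i)}$.

\begin{definition}[\cite{Dybjer}]
A \emph{cwf} is a category $\C$ with a terminal object $1$, a functor
$T:\C^{op}\to\Fam$, and a context comprehension. We write
$T\Gamma=(\Tm(\Gamma,A))_{A\in\Ty(\Gamma)}$, and $A[\delta]$, $a[\delta]$ for
the action of $\delta:\Delta\to\Gamma$. A \emph{context comprehension} chooses
for each $A\in\Ty(\Gamma)$ a \emph{projection} $\p_A:\Gamma\cext A\to\Gamma$ and
bijections, natural in $\delta\in\C/\Gamma$,
\begin{equation}\label{rep}
\Tm(\Delta,A[\delta])\;\cong\;(\C/\Gamma)(\delta,\p_A),
\qquad a\mapsto\ext{\delta,a}.
\end{equation}
\end{definition}

By the Yoneda lemma the inverse of \eqref{rep} is $h\mapsto\q[h]$ for a unique
$\q\in\Tm(\Gamma\cext A,A[\p])$, which gives the usual formulation. Put
$\delta^+=\ext{\delta\p,\q}$. The \emph{substitution square}
\begin{equation}\label{square}
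\vcenter{\xymatrix{
\Delta\cext A[\delta]\ar[r]^-{\delta^+}\ar[d]_{\p}&\Gamma\cext A\ar[d]^{\p}\\
\Delta\ar[r]_{\delta}&\Gamma}}
\end{equation}
is a pullback: for $\xi:\Xi\to\Delta$, both the lifts of $\xi$ and the lifts of
$\delta\xi$ correspond to $\Tm(\Xi,A[\delta\xi])$. We often use that the top
arrow of a pullback can be cancelled from two maps which agree after $\p$.

\emph{We identify a term $a$ of a given type $A$ with the section $\ext{\id,a}$
of $\p_A$.} Then $\ext{\delta,a}=\delta^+a$. A \emph{morphism of types}
$f:A\to B$ is a map $\p_A\to\p_B$ in $\C/\Gamma$, and
$f[\delta]=\ext{\p,\q[f\delta^+]}:A[\delta]\to B[\delta]$ is its pullback. The
coercion written $\{f\}(a)$ in \cite{CD11} is now the composite $fa$. Comparing
$\p$- and $\q$-components gives
\begin{align}
\id^+&=\id,\qquad(\gamma\delta)^+=\gamma^+\delta^+,\tag{C1}\\
\delta^+\circ a[\delta]&=a\circ\delta,\tag{C2}\\
\p^+\circ\q&=\id,\tag{C3}\\
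\delta^+\circ f[\delta]&=f\circ\delta^+.\tag{C4}
\end{align}

\subsection{Type Formers}

\begin{definition}
A \emph{specification} is a functor $S:\C^{op}\to\Fam$, written
$S\Gamma=(S(\Gamma,x))_{x\in X(\Gamma)}$. A \emph{realization} of $S$ in a cwf
$(\C,T)$ consists of types $K(x)\in\Ty(\Gamma)$ with
$K(x)[\delta]=K(x[\delta])$, and bijections
$S(\Gamma,x)\cong\Tm(\Gamma,K(x))$ which commute with substitution.

The cwf \emph{supports} $\Sigma$-types, extensional identity types or
$\Pi$-types if it is equipped with a realization of the corresponding
specification below. Here $A\in\Ty(\Gamma)$, $B\in\Ty(\Gamma\cext A)$ and
$a,a'\in\Tm(\Gamma,A)$.
\[
\begin{array}{l|l|l}
K(x)&x&S(\Gamma,x)\\\hline
\Sigma(A,B)&(A,B)&\{(a,b)\mid a\in\Tm(\Gamma,A),\ b\in\Tm(\Gamma,B[a])\}\\
\I_A(a,a')&(A,a,a')&\{*\}\text{ if }a=a',\text{ and empty otherwise}\\
\Pi(A,B)&(A,B)&\Tm(\Gamma\cext A,B)
\end{array}
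\]
Substitution acts by $\delta$ on data over $\Gamma$ and by $\delta^+$ on data
over $\Gamma\cext A$. This is well defined and functorial by (C2) and (C1).
\end{definition}

These are the rules of \cite{CD11} in compressed form. For $\Sigma$ the rules
say that pairing is a bijection with inverse $(\pi_1,\pi_2)$, stable under
substitution. For $\I$ they say the same of the map which sends $*$ to
reflexivity. For $\Pi$ they make $c\mapsto\ap(c[\p],\q)$ inverse to $\lambda$,
by the $\eta$-rule and because $\ap(\lambda(b)[\p],\q)=b[\p^+\q]=b$. Conversely,
given a stable bijection $\lambda$, put $\ap(c,a)=\lambda^{-1}(c)[a]$. The
$\beta$-rule is then immediate, the $\eta$-rule follows from (C3), and the
stability of $\ap$ follows from (C2).

For $x\in X(\Gamma)$, let $S_x$ be the presheaf
$(\delta:\Delta\to\Gamma)\mapsto S(\Delta,x[\delta])$ on $\C/\Gamma$. Recall
that a \emph{dependent product} $\Pi_fg$ of $g:\Xi\to\Theta$ along
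$f:\Theta\to\Gamma$ is an object of $\C/\Gamma$ which represents
$\delta\mapsto(\C/\Theta)(f^*\delta,g)$. Its universal element is the
\emph{evaluation} $\ev:f^*\Pi_fg\to g$. An lccc is a category with finite limits
and all dependent products.

\begin{lemma}\label{formers}
In any cwf, the representing objects of $S_x$ for $\Sigma$, $\I$ and $\Pi$ are
respectively the objects isomorphic to $\p_A\p_B$, the equalizers of $a$ and
$a'$, and the dependent products of $\p_B$ along $\p_A$. If $K$ realizes $S$,
then $\p_{K(x)}$ represents $S_x$.
\end{lemma}
\begin{proof}
For $\Sigma$, two uses of \eqref{rep} give
$S_x(\delta)\cong(\C/\Gamma)(\delta,\p_A\p_B)$. For $\I$, we have
$a[\delta]=a'[\delta]$ iff $a\delta=a'\delta$, by (C2) and \eqref{square}. For
$\Pi$, \eqref{rep} gives $S_x(\delta)\cong(\C/\Gamma\cext A)(\delta^+,\p_B)$,
and $\delta^+$ is $\p_A^*\delta$ by \eqref{square}. Finally, a realization gives
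$S_x(\delta)\cong\Tm(\Delta,K(x)[\delta])\cong(\C/\Gamma)(\delta,\p_{K(x)})$.
All these bijections are natural in $\delta$.
\end{proof}

In particular $\p_{\Pi(A,B)}$ is a dependent product. Its evaluation is the
generic application $\ev=\ext{\p^+,\ap(\q[\p],\q)}$.

\subsection{Democracy}

\begin{definition}
A cwf is \emph{democratic} if each context $\Gamma$ comes with a type
$\overline\Gamma\in\Ty(1)$ and an isomorphism
$\gamma_\Gamma:\Gamma\to1\cext\overline\Gamma$. A \emph{model} is a democratic
cwf which supports $\Sigma$-types and extensional identity types. A
\emph{$\Pi$-model} is a model which also supports $\Pi$-types.
\end{definition}

\begin{lemma}\label{display}
In a model, every $\delta:\Delta\to\Gamma$ is isomorphic in $\C/\Gamma$ to a
projection. The base of a model has finite limits, and the base of a $\Pi$-model
is an lccc.
\end{lemma}
\begin{proof}
Write $!$ for maps to $1$, and let $A=\overline\Delta[!]\in\Ty(\Gamma)$. By
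\eqref{square}, $\Gamma\cext A$ is a product of $\Gamma$ and $\Delta$, with legs
$\p_A$ and $\pi$, say. Through $\gamma_\Gamma$ and \eqref{rep}, the two maps
$\p_A,\delta\pi:\Gamma\cext A\to\Gamma$ correspond to terms $a,a'$ of type
$\overline\Gamma[!]$, and a map $\xi$ equalizes them iff $a[\xi]=a'[\xi]$. So
$\p_B$ is their equalizer, where $B=\I(a,a')$. The graph
$(\delta,\id):\Delta\to\Gamma\cext A$ is also their equalizer. Hence
$\delta\cong\p_A\p_B\cong\p_{\Sigma(A,B)}$.

Thus \eqref{square} provides all pullbacks. Also, every composable pair of maps
is isomorphic to a pair $(\p_A,\p_B)$, so in a $\Pi$-model
Lemma~\ref{formers} provides all dependent products.
\end{proof}

\section{The 2-Categories of Models}

\subsection{Pseudo Cwf-Morphisms}

We state the definition of \cite{CD11} with its coherence laws written out, and
with terms read as sections.

\begin{definition}
A \emph{pseudo cwf-morphism} $(F,\sigma):(\C,T)\to(\C',T')$ consists of a
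functor $F:\C\to\C'$ with $F1$ terminal, $\Fam$-morphisms
$\sigma:T\Gamma\to T'F\Gamma$, and isomorphisms of types
$\theta_{A,\delta}:(\sigma A)[F\delta]\to\sigma(A[\delta])$, such that
\begin{gather}
\theta_{A,\id}=\id,\qquad
\theta_{A,\gamma\delta}=\theta_{A[\gamma],\delta}\circ\theta_{A,\gamma}[F\delta],
\tag{M1}\\
\sigma(a[\delta])=\theta_{A,\delta}\circ(\sigma a)[F\delta],\tag{M2}\\
\rho_A:=\ext{F\p,\ \theta_{A,\p}^{-1}\circ\sigma\q}:
F(\Gamma\cext A)\to F\Gamma\cext\sigma A\quad\text{is invertible},\tag{M3}\\
\sigma(f[\delta])\circ\theta_{A,\delta}=\theta_{B,\delta}\circ(\sigma f)[F\delta].
\tag{M4}
\end{gather}
Here $\sigma f=\rho_B\circ Ff\circ\rho_A^{-1}$ for a morphism of types
$f:A\to B$.
\end{definition}

The axioms become simpler after a change of variable. Put
\[
k_{A,\delta}=(F\delta)^+\circ\theta_{A,\delta}^{-1}\;:\;
F\Delta\cext\sigma(A[\delta])\to F\Gamma\cext\sigma A .
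\]
By \eqref{square}, to give the isomorphism $\theta_{A,\delta}$ is to give a map
$k_{A,\delta}$ which forms a pullback with $F\delta$ and the two projections.
The equations in (M1)--(M4) are respectively equivalent to
\begin{align}
k_{A,\id}&=\id,\qquad k_{A,\gamma\delta}=k_{A,\gamma}k_{A[\gamma],\delta},\tag{K1}\\
k_{A,\delta}\circ\sigma(a[\delta])&=\sigma a\circ F\delta,\tag{K2}\\
k_{A,\p}\circ\sigma\q&=\rho_A,\tag{K3}\\
k_{B,\delta}\circ\sigma(f[\delta])&=\sigma f\circ k_{A,\delta}.\tag{K4}
\end{align}
Indeed, (K3) restates the definition of $\rho_A$. For the others, use (C1), (C2)
and (C4) to write the right-hand sides as
\begin{align*}
k_{A,\gamma}k_{A[\gamma],\delta}
 &=(F(\gamma\delta))^+\circ
   (\theta_{A[\gamma],\delta}\circ\theta_{A,\gamma}[F\delta])^{-1},\\
\sigma a\circ F\delta
 &=k_{A,\delta}\circ\theta_{A,\delta}\circ(\sigma a)[F\delta],\\
\sigma f\circ k_{A,\delta}
 &=k_{B,\delta}\circ\theta_{B,\delta}\circ(\sigma f)[F\delta]\circ
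   \theta_{A,\delta}^{-1},
\end{align*}
and cancel the leftmost factor, which is the top arrow of a pullback.

\begin{proposition}\label{one}
Pseudo cwf-morphisms between two models correspond bijectively to triples
$(F,\sigma,\rho)$ which consist of a functor $F$ preserving finite limits,
functions $\sigma:\Ty(\Gamma)\to\Ty'(F\Gamma)$, and isomorphisms
$\rho_A:F\p_A\to\p_{\sigma A}$ in $\C'/F\Gamma$. The other data are given by
\begin{equation}\label{forced}
\sigma a=\rho_A\circ Fa,\qquad
k_{A,\delta}=\rho_A\circ F(\delta^+)\circ\rho_{A[\delta]}^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Take a pseudo cwf-morphism and a map $h=\ext{\delta,a}:\Delta\to\Gamma\cext A$.
By (K3), (K2) and (K1), in this order,
\[
\rho_A\circ Fh=k_{A,\p}\circ\sigma\q\circ Fh
=k_{A,\p}\circ k_{A[\p],h}\circ\sigma(\q[h])=k_{A,\delta}\circ\sigma a .
\]
The case $\delta=\id$ is the first formula of \eqref{forced}. The case
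$h=\delta^+=\ext{\delta\p,\q}$ is the second, because
$k_{A,\delta\p}\circ\sigma\q=k_{A,\delta}\circ\rho_{A[\delta]}$ by (K1) and
(K3). So $F$ sends each substitution square to a square isomorphic to the
pullback formed by $k_{A,\delta}$. By Lemma~\ref{display}, every pullback in
$\C$ is isomorphic to a substitution square. Since $F1$ is terminal, $F$
preserves finite limits.

Conversely, given a triple, take \eqref{forced} as a definition. Then $\sigma a$
is a section of $\p_{\sigma A}$, and $k_{A,\delta}$ forms a pullback because $F$
preserves \eqref{square}. The equations (K1)--(K4) are obtained from (C1)--(C4)
by applying $F$ and transporting along $\rho$.
\end{proof}

Triples compose by
$(G,\tau,\rho')(F,\sigma,\rho)=(GF,\ \tau\sigma,\ \rho'_{\sigma A}\circ G\rho_A)$,
which is associative and unital. By \eqref{forced}, the composite acts on terms
by $\tau\sigma$, and its $k$ is
$k'_{\sigma A,F\delta}\circ\tau(\theta_{A,\delta})^{-1}$. So its $\theta$ is
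$\tau(\theta_{A,\delta})\circ\theta'_{\sigma A,F\delta}$, and this is the
composition of \cite{CD11}.

\subsection{Pseudo Cwf-Transformations}

Let $(F,\sigma)$ and $(G,\tau)$ be parallel pseudo cwf-morphisms, and write
$\theta',\rho',k'$ for the data of the second.

\begin{definition}[\cite{CD11}]
A \emph{pseudo cwf-transformation} $(\phi,\psi):(F,\sigma)\to(G,\tau)$ is a
natural transformation $\phi:F\to G$ together with morphisms of types
$\psi_A:\sigma A\to(\tau A)[\phi_\Gamma]$, for $A\in\Ty(\Gamma)$, such that for
all $f:A\to B$ and $\delta:\Delta\to\Gamma$
\begin{align}
\psi_B\circ\sigma f&=(\tau f)[\phi_\Gamma]\circ\psi_A,\tag{T1}\\
\psi_{A[\delta]}\circ\theta_{A,\delta}
 &=\theta'_{A,\delta}[\phi_\Delta]\circ\psi_A[F\delta].\tag{T2}
\end{align}
\end{definition}

\begin{proposition}\label{two}
For pseudo cwf-morphisms between models, every natural transformation
$\phi:F\to G$ extends to exactly one pseudo cwf-transformation.
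\end{proposition}
\begin{proof}
By \eqref{square}, to give $\psi_A$ is to give the map
$u_A=\phi_\Gamma^+\psi_A$ over $\phi_\Gamma$. Compose (T1) with $\phi_\Gamma^+$
and (T2) with $k'_{A,\delta}\phi_\Delta^+$. These are top arrows of pullbacks,
so the resulting equations are equivalent to (T1) and (T2). By (C4) and (C1)
they read $u_B\circ\sigma f=\tau f\circ u_A$ and
\[
k'_{A,\delta}\,u_{A[\delta]}\,\theta_{A,\delta}
=(G\delta\circ\phi_\Delta)^+\circ\psi_A[F\delta].
\]
Since $G\delta\circ\phi_\Delta=\phi_\Gamma\circ F\delta$, the last expression is
$u_A(F\delta)^+=u_Ak_{A,\delta}\theta_{A,\delta}$. Now put
$\chi_A=(\rho'_A)^{-1}u_A\rho_A$ and use \eqref{forced}. We find that an
extension of $\phi$ is the same as a family of maps
$\chi_A:F(\Gamma\cext A)\to G(\Gamma\cext A)$ with
\begin{gather*}
G\p_A\circ\chi_A=\phi_\Gamma\circ F\p_A,\qquad
\chi_B\circ Ff=Gf\circ\chi_A,\\
\chi_A\circ F(\delta^+)=G(\delta^+)\circ\chi_{A[\delta]}.
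\end{gather*}
The family $\chi_A=\phi_{\Gamma\cdot A}$ is a solution, by naturality of $\phi$.

Let $\chi$ be any solution. By Lemma~\ref{display} there is
$E\in\Ty(\Gamma\cext A)$ with $\p_E$ invertible. Then $f=\q\circ\p_E$ is a
morphism of types $E\to A[\p_A]$, and $\p_A^+f=\p_E$ by (C3). The three
equations, used from last to first, give
\[
\chi_A\circ F\p_E=G(\p_A^+)\circ\chi_{A[\p_A]}\circ Ff
=G\p_E\circ\chi_E=\phi_{\Gamma\cdot A}\circ F\p_E .
\]
As $F\p_E$ is invertible, $\chi_A=\phi_{\Gamma\cdot A}$.
\end{proof}

The equation $\chi_A=\phi_{\Gamma\cdot A}$ is the axiom added in \cite{CCD17}.
In both compositions of 2-cells the first components compose as natural
transformations. By Proposition~\ref{two} this determines the composites and
implies the laws of a 2-category.

\subsection{Preservation of Structure}\label{preservation}

\begin{definition}[\cite{CD11}]
A pseudo cwf-morphism $(F,\sigma)$ between models
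\begin{itemize}
\item \emph{preserves democracy} if there are isomorphisms of types
$d_\Gamma:\sigma\overline\Gamma\to\overline{F\Gamma}[!]$ with
${!^+}\circ d_\Gamma\circ\rho_{\overline\Gamma}\circ F\gamma_\Gamma
=\gamma_{F\Gamma}$, where ${!}:F1\to1$;
\item \emph{preserves identity types} if there are isomorphisms of types
$\sigma(\I_A(a,a'))\cong\I_{\sigma A}(\sigma a,\sigma a')$;
\item \emph{preserves $\Pi$-types}, in the case of $\Pi$-models, if there are
isomorphisms of types $i:\sigma(\Pi(A,B))\to\Pi(A',B')$, where $A'=\sigma A$ and
$B'=(\sigma B)[\rho_A^{-1}]$.
\end{itemize}
The 2-category $\CWFFL$ consists of the models, the pseudo cwf-morphisms with
the first two properties, and all pseudo cwf-transformations between them. For
$\CWFLCC$ we take $\Pi$-models and require all three properties.
\end{definition}

The last clause has two readings. The \emph{plain} one, which follows the
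wording of \cite{CD11}, asks only that $i$ exist. The \emph{coherent} one, used
in \cite{CD14,CCD17}, asks also that $i$ respect application. To state this,
note that $\rho_A$ and $r=((\rho_A^{-1})^+)^{-1}\circ\rho_B$ form an isomorphism
of composable pairs over $F\Gamma$,
\begin{equation}\label{pairs}
(F\p_A,F\p_B)\;\cong\;(\p_{A'},\p_{B'}),
\end{equation}
and that $F$ preserves the pullback on which $\ev$ is defined. The condition is
\begin{equation}\label{app}
r\circ F(\ev)=\ev\circ(i\rho_{\Pi(A,B)}\times_{F\Gamma}\rho_A).
\end{equation}
Our proof covers both readings.

\section{Forgetting the Families}

\begin{definition}
The 2-category $\FL$ consists of the small categories with finite limits, the
functors which preserve finite limits, and natural transformations. In $\LCC$
the objects are the small lcccs, and the functors must also preserve dependent
products: $F(\Pi_fg)\cong\Pi_{Ff}Fg$ over the codomain of $Ff$.
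\end{definition}

Here too the plain reading asks for some isomorphism, and the coherent reading
for one which commutes with evaluation. The latter is the usual notion of a
locally cartesian closed functor. We fix either reading, and use it for both
$\LCC$ and $\CWFLCC$. (The appendix shows that they cannot be mixed.)

\begin{proposition}\label{forget}
Passing to the base defines 2-functors
\[
U:\CWFFL\to\FL,\qquad U:\CWFLCC\to\LCC .
\]
On each hom-category they are surjective on objects, full and faithful.
\end{proposition}
\begin{proof}
Lemma~\ref{display} shows that $U$ is defined on objects. By
Proposition~\ref{one}, the functor underlying a pseudo cwf-morphism preserves
finite limits. Conversely, every such functor $F$ between the bases of two
models underlies a pseudo cwf-morphism: apply Lemma~\ref{display} to each
$F\p_A$ to choose $\sigma A$ and $\rho_A$. Proposition~\ref{two} deals with
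2-cells. It remains to show that every pseudo cwf-morphism preserves democracy
and identity types, and that it preserves $\Pi$-types iff $F$ preserves
dependent products.

In the equation for $d_\Gamma$ all the other maps are invertible, so it has an
invertible solution. This is a morphism of types because $F1$ is terminal.

By Lemma~\ref{formers}, $\p_{\sigma(\I(a,a'))}\cong F\p_{\I(a,a')}$ is an
equalizer of $Fa$ and $Fa'$, hence of $\sigma a$ and $\sigma a'$ by
\eqref{forced}. So is $\p_{\I(\sigma a,\sigma a')}$, and the two types are
isomorphic.

By Lemma~\ref{formers} and \eqref{pairs}, $\p_{\Pi(A,B)}$ is a dependent product
$\Pi_{\p_A}\p_B$, and $\p_{\Pi(A',B')}$ is a dependent product
$\Pi_{F\p_A}F\p_B$. So $i\mapsto i\rho_{\Pi(A,B)}$ matches the isomorphisms $i$
with the isomorphisms $F(\Pi_{\p_A}\p_B)\cong\Pi_{F\p_A}F\p_B$, and \eqref{app}
says that the latter commutes with evaluation. This suffices, since every
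composable pair in $\C$ is isomorphic to some $(\p_A,\p_B)$.
\end{proof}

\section{Rebuilding the Families}

\subsection{The B\'enabou--Hofmann Cwf}

Let $\C$ have finite limits. We recall the cwf $(\C,T_\C)$ of
\cite{Hofmann,CD11}. A type over $\Gamma$ is a \emph{functorial family}: a
functor $A:\C/\Gamma\to\C^\to$ with $\mathrm{cod}\circ A=\mathrm{dom}$ which
sends each morphism $\alpha:\delta\alpha\to\delta$ to a pullback
\[
\xymatrix@C=40pt{
\bullet\ar[r]^{A(\delta,\alpha)}\ar[d]_{A(\delta\alpha)}&\bullet\ar[d]^{A(\delta)}\\
\Xi\ar[r]_\alpha&\Delta .}
\]
The type $A[\gamma]$ is $A$ precomposed with $\delta\mapsto\gamma\delta$, which
is strictly functorial in $\gamma$. Put $\p_A=A(\id)$, so that
$\p_{A[\delta]}=A(\delta)$. A term of $A$ is a section $a$ of $\p_A$, and
$a[\delta]$ is the unique section of $A(\delta)$ with
$A(\id,\delta)\circ a[\delta]=a\delta$.

For $a\in\Tm(\Delta,A[\delta])$ put $\ext{\delta,a}=A(\id,\delta)\circ a$. This
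is a bijection as in \eqref{rep}, by the pullback property, and
\[
\ext{\delta\alpha,a[\alpha]}
=A(\id,\delta)\circ A(\delta,\alpha)\circ a[\alpha]=\ext{\delta,a}\circ\alpha .
\]
So these bijections turn substitution into precomposition. Hence substitution in
terms is functorial, the bijections are natural, and $(\C,T_\C)$ is a cwf.

\subsection{All Type Formers at Once}

\begin{lemma}\label{strict}
If $S$ is a specification and every $S_x$ is representable, then $S$ has a
realization in $(\C,T_\C)$.
\end{lemma}
\begin{proof}
Choose a representation of each $S_x$. This is a context comprehension for $S$,
so $(\C,S)$ is itself a cwf, and Section~\ref{basic} applies to it. With $\p$
and $(-)^+$ taken in that cwf, define
\[
K(x)(\delta)=\p_{x[\delta]},\qquad K(x)(\delta,\alpha)=\alpha^+ .
\]
This is a functorial family by \eqref{square} and (C1). Both right-hand sides
depend on $x$ and $\delta$ only through $x[\delta]$, so
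$K(x)[\gamma]=K(x[\gamma])$. The terms of $K(x)$ are the sections of $\p_x$,
which correspond by \eqref{rep} to the elements of $S(\Gamma,x)$. This bijection
commutes with substitution, because (C2) in $(\C,S)$ is the equation which
defines substitution in $T_\C$.
\end{proof}

\begin{proposition}\label{zero}
If $\C$ has finite limits, then $(\C,T_\C)$ is a model. If $\C$ is an lccc, then
it is a $\Pi$-model.
\end{proposition}
\begin{proof}
By Lemma~\ref{formers}, Lemma~\ref{strict} applies to the specifications of
$\Sigma$ and $\I$ formed from $T_\C$, and to that of $\Pi$ when $\C$ is an lccc.
For democracy, apply it to $S(\Gamma,Z)=\C(\Gamma,Z)$, where $Z$ ranges over the
objects of $\C$ and $Z[\delta]=Z$. Here $S_Z$ is represented by
$\Gamma\times Z\to\Gamma$. Over $\Gamma=1$ we obtain a type $\overline Z$ with
$1\cext\overline Z\cong Z$.
\end{proof}

The values of these type formers at $\delta$ are a composite, an equalizer and a
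dependent product of the substituted data, just as in Hofmann's construction.

\section{The Biequivalences}

Put $H\C=(\C,T_\C)$. For a 1-cell $F:\C\to\C'$ of $\FL$ or $\LCC$, let
$HF:H\C\to H\C'$ be any 1-cell over $F$, as provided by
Proposition~\ref{forget}. One such choice is that of \cite{CD11}, where
$\sigma A$ is the family of chosen pullbacks of $F\p_A$ and $\rho_A=\id$.

\begin{theorem}[Clairambault--Dybjer]
These assignments extend to pseudofunctors $H$ which form biequivalences with
the forgetful 2-functors:
\[
\xymatrix{\FL\ar@<0.5ex>[r]^-{H}&\CWFFL\ar@<0.5ex>[l]^-{U}}
\qquad\qquad
\xymatrix{\LCC\ar@<0.5ex>[r]^-{H}&\CWFLCC\ar@<0.5ex>[l]^-{U}}
\]
More precisely, $UH=\Id$, and there are pseudonatural transformations
$\eta:\Id\to HU$ and $\epsilon:HU\to\Id$ which are mutually inverse up to
invertible modifications.
\end{theorem}
\begin{proof}
By Proposition~\ref{zero}, $H\C$ is an object of the stated 2-category. By
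Proposition~\ref{forget}, two parallel 1-cells with the same underlying functor
are joined by a unique 2-cell over the identity. It is invertible, and we call
it \emph{canonical}. By the same proposition, an equation between parallel
2-cells holds as soon as it holds after applying $U$.

Let $H\phi$ be the unique 2-cell over $\phi$. Take the canonical 2-cells
$HG\circ HF\cong H(GF)$ and $\id\cong H(\id)$ as the constraints of $H$.

For an object $M$, choose 1-cells $\eta_M:M\to HUM$ and $\epsilon_M:HUM\to M$
over the identity functor of $UM$. For a 1-cell $P:M\to N$, take the canonical
2-cells $HUP\circ\eta_M\cong\eta_N\circ P$ and
$P\circ\epsilon_M\cong\epsilon_N\circ HUP$ as the constraints of $\eta$ and
$\epsilon$. Take the canonical 2-cells $\epsilon_M\eta_M\cong\id$ and
$\eta_M\epsilon_M\cong\id$ as the components of the modifications.

Each axiom of a pseudofunctor, a pseudonatural transformation or a modification
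is an equation between parallel 2-cells. Under $U$ it becomes the same axiom for
an identity 2-functor, an identity transformation or an identity modification.
Hence it holds.
\end{proof}

The proof uses nothing about $H\C$ except that it is a model, or a $\Pi$-model,
with base $\C$. In particular it does not matter how the type formers of $T_\C$
are chosen.

\appendix
\section{The Two Readings Cannot Be Mixed}

There is a functor between small lcccs which preserves finite limits, and which
preserves dependent products in the plain sense but not in the coherent sense.
By Propositions~\ref{forget} and~\ref{zero} it underlies a morphism of
$\Pi$-models with the same two properties for $\Pi$-types. So if different
readings were used on the two sides, $U$ would either be undefined or miss a
1-cell up to isomorphism.

Let $M$ be a countable transitive model of a sufficiently large finite part of
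ZFC, and let $N=M[c]$ be its extension by a Cohen real. The inclusion of the
category of sets of $M$ in that of $N$ preserves finite limits. It is not
coherent, because the comparison map $(2^\omega)^M\to(2^\omega)^N$ misses $c$.

Dependent products are computed fibrewise, and $N$ satisfies choice. For plain
preservation it therefore suffices to show that the products $P^M\subseteq P^N$
of a family $(B_j)_{j\in J}\in M$ are equinumerous in $N$. This is clear if a
factor is empty. We may discard all singleton factors and finitely many others.
Unless nothing is left, we may thus assume that, in $M$, the set $J$ is a limit
ordinal and the cardinals $|B_j|\geq2$ are nondecreasing. Work in $M$ and let
$\kappa=|P^M|$. Split $J$ into $\omega$ parts, each of which meets every block
$[\omega\alpha,\omega\alpha+\omega)$ in an infinite set. The product over each
part has size at least $\kappa$, so $\kappa^\omega=\kappa$. Also, there are at
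most $\prod_j(|B_j|+1)\leq\kappa^2=\kappa$ partial choice functions. A name for
an element of $P^N$ assigns to each of the countably many forcing conditions the
partial choice function which that condition decides, and $M$ has at most
$\kappa$ such assignments. In $N$ the element is recovered as the union of the
assignment over the generic filter. Hence $|P^N|\leq|P^M|$ holds in $N$.

\end{document}
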